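\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{alg}{Algorithm}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title{An Optimal Dampened Incremental Proximal Method for Finite-Sum
Nonconvex-Concave Min-Max Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper develops a dampened incremental proximal (DIP) method for
nonconvex-concave min-max problems whose objective is an average of $n$ smooth
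functions, and proves that the method is optimal. An iteration of DIP
(i) updates a recursive gradient estimate and (ii) solves a prox subproblem to a
fixed relative accuracy with an accelerated subroutine built on a dampened
multiplier update. For smoothness constant $L$ and initial gap $\Delta$, DIP
finds an $\eps$-stationary point with $O(n+\cR L\Delta/\eps^2)$ component
gradients. Here $\cR=\min\{\sqrt n\,\kappa,\,n^{3/4}\sqrt\kappa\}$ if the
objective is strongly concave with condition number $\kappa$, and
$\cR=\min\{n^{3/4}r,\,r^4\}+\sqrt n\,r$ with $r=LD/\eps$ if it is concave on a
set of diameter $D$. For every $n$, and once $\kappa$ (or $r$) and
$L\Delta/\eps^2$ exceed an absolute constant, every randomized method is shown to
need the same order of gradients, even if each component is $L$-smooth. This
closes the gap left open by Zhang, Yang, Guzm\'an, Kiyavash, and He.
\end{abstract}

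\section{Introduction}

This paper determines how many component gradients are needed to find an
approximate stationary point of the finite-sum min-max problem
\begin{equation}\label{eq:main}
\min_{x\in X}\Big\{\Phi(x):=\max_{y\in Y}F(x,y)\Big\},\qquad
F:=\frac1n\sum_{i=1}^nF_i,
\end{equation}
where $X$ and $Y$ are closed convex sets, the $F_i$ are $L$-smooth in mean
square, and $F$ may be nonconvex in $x$. Two cases are considered. In case (S),
$F(x,\cdot)$ is $\mu$-strongly concave and $\kappa:=L/\mu$. In case (C),
$F(x,\cdot)$ is concave, $Y$ has diameter at most $D$, and $r:=LD/\eps$, where
$\eps$ is the tolerance.

Our method is related to the dampened augmented Lagrangian method of Kong and
Monteiro \cite{AIDAL} for linearly-constrained nonconvex problems (see also
\cite{HH}). It alternates accelerated inexact prox steps with the update
\begin{equation}\label{eq:damp}
p_k=(1-\theta)p_{k-1}+\chi c\,(Az_k-b).
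\end{equation}
The factor $1-\theta$ acts like a concave quadratic in the multiplier. As a
result, the motion of the multiplier can be charged to primal progress, and a
constant prox stepsize and a fixed relative accuracy suffice. The dampened
incremental proximal (DIP) method below resembles this scheme in two ways. Its outer loop
dampens $y$ whenever the problem does not already do so. Its inner loop feeds
sampled gradients into a recursion of the form \eqref{eq:damp}, and the quadratic
term created by the dampening pays for their variance.

If $\Delta$ bounds the initial gap, the complexity of \eqref{eq:main} is shown to be
\begin{equation}\label{eq:rate}
\Theta\Big(n+\cR\,\frac{L\Delta}{\eps^2}\Big),\qquad
\cR:=\begin{cases}
\min\{\sqrt n\,\kappa,\ n^{3/4}\sqrt\kappa\}&\text{in case (S)},\\
\min\{n^{3/4}r,\ r^4\}+\sqrt n\,r&\text{in case (C)}.
\end{cases}
\end{equation}
In particular, case (C) has complexity $\Theta(n^{3/4}L^2D\Delta\,\eps^{-3})$ as
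$\eps\downarrow0$.

\medskip
\emph{Related Works.} We suppress $L$, $\Delta$, and $D$ in this discussion. For
$n=1$, the deterministic complexity is of order $\sqrt\kappa\,\eps^{-2}$ in case
(S) \cite{LJJ,LTZJ,ZYGKH}. It was recently shown to be of order $\eps^{-3}$ in
case (C) \cite{PZL,WGY,ZXS}.

For finite sums in case (S), paper \cite{SREDA} obtains
$\tilde O(n+\sqrt n\,\kappa^2\eps^{-2})$ when $n\ge\kappa^2$. The closest work to
ours is \cite{ZYGKH}. It proves the upper bound
$\tilde O((n+n^{3/4}\sqrt\kappa)\eps^{-2})$ and, for linear-span methods under
mean-square smoothness, the lower bound $\Omega(n+\sqrt{n\kappa}\,\eps^{-2})$, and
it leaves the gap between them open. Paper \cite{HXZ} has a lower bound of the
same order, which drops to $\Omega(n+\sqrt\kappa\,\eps^{-2})$ if each component
is required to be smooth. In case (C), paper \cite{YZKH} obtains
$\tilde O(n^{3/4}\eps^{-3}+n\eps^{-2})$, and paper \cite{JZZS} gives a single-loop
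variance-reduced method with an $\eps^{-4}$ rate.

Several recent papers treat the related model of an expectation with bounded
variance $\sigma^2$. Paper \cite{ZWY} proves an
$\Omega(\kappa^{3/2}\sigma\eps^{-3})$ bound in case (S) under mean-square
smoothness, paper \cite{SX} proves lower bounds for zero-respecting
variance-reduced methods, and paper \cite{ZZXD} analyzes damped extragradient
methods. The first of these bounds formally agrees with our term
$\sqrt n\,\kappa\eps^{-2}$ at $n=\kappa\sigma^2/\eps^2$. For weakly convex
finite-sum minimization, a minimum of $\sqrt n$ and $n^{3/4}$ terms appears in
\cite{ZG}.

Our proofs use a number of known tools. Quadratic regularization of $y$ is
standard \cite{KM21,LNPZ,LJJ}, and recursive gradient estimates are due to
\cite{SPIDER,SARAH}. The inner loop is a dual-averaging \cite{Nes} relative of
the regularized variance-reduced steps of \cite{AM,CJST}, and it is accelerated
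in the spirit of \cite{KatX,LL}. Hard instances in which dual chains connect
consecutive primal coordinates come from \cite{LTZJ,ZYGKH}. Random rotations come
from \cite{WS}, and their combination with a radial truncation from \cite{CDHS}.
To our recollection, spreading a hidden direction over all components has also
been used for minimization with smooth components, a problem about which we claim
nothing.

\medskip
\emph{Contributions.} First, the lower bound in case (S) is raised by the factor
$\min\{\sqrt\kappa,n^{1/4}\}$, which makes it tight. To our knowledge, case (C)
also receives its first tight finite-sum bound. Second, these bounds hold for
smooth components and for all randomized methods, with no span or sampling
restriction. The main new device is to replace each dual chain by a tree whose
edge labels are the component indices. Finally, DIP attains the bounds with no
logarithmic factor. It improves polynomially on \cite{SREDA,ZYGKH} when
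$1\ll\kappa\ll\sqrt n$, and on \cite{YZKH} when $n\gg r^4$. For
$r^4\le n\le r^6$, the order of $\cR$ in case (C) does not depend on $n$ at all.

\medskip
\emph{Organization of the Paper.} Section~\ref{sec:method} states the
assumptions, the method, and the two main theorems. Section~\ref{sec:cvg}
analyzes the outer loop, and Section~\ref{sec:lower} proves the lower bound.
Section~\ref{sec:concl} discusses what remains open. Two appendices contain
derivative estimates and the analysis of the subroutine.

\subsection{Basic Notation and Definitions}

The symbol $\|\cdot\|$ stands for the Euclidean norm and the operator norms it
induces. A function is $L$-smooth if its gradient is $L$-Lipschitz. We write
$Z:=X\times Y$, let $\Pi$ be the projection onto $Z$, and denote the two blocks of
a vector $w$ by $w_x$ and $w_y$. For a family indexed by $i=1,\dots,n$, dropping
the index denotes the average. Constants hidden by $O$, $\Omega$, and $\Theta$ are
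absolute, and $\tilde O$ also hides logarithms.

\section{Dampened Incremental Proximal Method}\label{sec:method}

This section has two parts. Subsection~\ref{sub:prb} fixes the problem class and
the oracle model. Subsection~\ref{sub:dip} gives the method, its complexity, and
the matching lower bound.

\subsection{Problem of Interest}\label{sub:prb}

Given $z_0=(x_0,y_0)\in Z$, we impose the following conditions on \eqref{eq:main}:
\begin{itemize}
\item[(A1)] the $F_i$ are differentiable and
$\frac1n\sum_i\|\nabla F_i(z)-\nabla F_i(z')\|^2\le L^2\|z-z'\|^2$ for $z,z'\in Z$;
\item[(A2)] $F(x,\cdot)$ is $\mu$-strongly concave on $Y$ for every $x\in X$, where
either (S) $0<\mu\le L$, or (C) $\mu=0$ and $Y$ has diameter at most $D$;
\item[(A3)] $\Phi(x_0)-\inf_X\Phi+\frac\mu2\|y_0-y(x_0)\|^2\le\Delta$, where $y(x_0)$
maximizes $F(x_0,\cdot)$ on $Y$.
\end{itemize}
By (A1), $F$ is $L$-smooth, so $\Phi+\frac L2\|\cdot\|^2$ is convex on $X$. The
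Moreau envelope
\[
M(x):=\min_{u\in X}\{\Phi(u)+L\|u-x\|^2\}
\]
therefore satisfies $\nabla M(x)=2L(x-x^+)$, where $x^+$ is the minimizer (see,
e.g., \cite{DD}). A random point $\hat x$ is \emph{$\eps$-stationary} if
$\E\|\nabla M(\hat x)\|\le\eps$. In case (C), we assume $\eps\le LD$ throughout.

Three comments are in order. First, a method knows $X$, $Y$, $z_0$, and the
constants above. It learns about $F$ only through \emph{oracle calls}
$(i,z)\mapsto(F_i(z),\nabla F_i(z))$, which it may choose in any adaptive and
randomized way. Second, the individual $F_i$ need not be concave in $y$. Finally,
both the last term in (A3) and the use of $\nabla M$ in place of $\nabla\Phi$
affect only additive logarithmic costs; see the end of this section.

\subsection{DIP Method}\label{sub:dip}

Set $\vartheta:=0$ in case (S) and $\vartheta:=\eps^2/(8LD^2)$ in case (C). Define
\[
F_\vartheta(z):=F(z)-\frac\vartheta2\|y-y_0\|^2,\quad
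\bar\mu:=\mu+\vartheta\le L,\quad\bar\kappa:=\frac L{\bar\mu},\quad
\|z\|_W^2:=L\|x\|^2+\bar\mu\|y\|^2,
\]
and let $\Phi_\vartheta$ and $M_\vartheta$ be the counterparts of $\Phi$ and $M$ for
$F_\vartheta$. For a center $c\in X$ and an error vector $e$, the \emph{dampened
proximal Lagrangian} is
\begin{equation}\label{eq:lagr}
\cL(z;c,e):=F_\vartheta(z)+L\|x-c\|^2+\inner ez .
\end{equation}
It is $L$-strongly convex in $x$ and $\bar\mu$-strongly concave in $y$, so it has a
unique saddle point $z^*(c,e)$ in $Z$. With $\alpha:=\bar\kappa$ in case (S) and
$\alpha:=\sqrt{\bar\kappa}$ in case (C), the parameters of the method are
\begin{equation}\label{eq:par}
\begin{gathered}
\gamma:=\max\Big\{\frac{\bar\mu}{14400},\frac L{54\sqrt n}\Big\},\qquad
K:=\Big\lceil240\sqrt{\gamma/\bar\mu}\,\Big\rceil-1,\qquad
N:=\Big\lceil\frac{18L^2}{\gamma^2}\Big\rceil,\\
q:=\lceil\sqrt n/\alpha\rceil,\qquad
b:=\lceil400(q\alpha^2+\bar\kappa^2)\rceil,\qquad
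T:=\lceil43L\Delta/\eps^2\rceil+6 .
\end{gathered}
\end{equation}
Note that $\gamma\le L/54$ and $K\ge1$, with $K=1$ exactly when
$\gamma=\bar\mu/14400$. Below, $\mathcal D(z,z')$ is the mean of
$\nabla F_i(z)-\nabla F_i(z')$ over $b$ fresh independent uniform indices. We also
write $\tilde z_k:=z_k$ in case (S) and $\tilde z_k:=(x_k,y_0)$ in case (C).

\begin{alg}[DIP method]\label{alg:dip}
For $k=1,\dots,T$, perform the following steps.
\begin{itemize}
\item[] \texttt{STEP 1} (gradient estimate). If $K\ge2$, set $g_k\gets\nabla F(z_{k-1})$.
Otherwise, set
\[
\tilde g_k\gets\begin{cases}
\nabla F(\tilde z_{k-1}),&\text{if $q$ divides $k-1$},\\
\tilde g_{k-1}+\mathcal D(\tilde z_{k-1},\tilde z_{k-2}),&\text{otherwise},
\end{cases}\qquad
g_k\gets\tilde g_k+\mathcal D(z_{k-1},\tilde z_{k-1}).
\]
\item[] \texttt{STEP 2} (inexact prox update). Let $z_k=(x_k,y_k)$ be the output of
Algorithm~\ref{alg:adm} applied to $\cL(\cdot\,;x_{k-1},e_k)$ from the point $z_{k-1}$,
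where $e_k:=g_k-\nabla F(z_{k-1})$.
\end{itemize}
Return $\hat x:=x_{k-1}$, with $k$ drawn uniformly from $\{1,\dots,T\}$.
\end{alg}

Our first result, proved in Appendix~\ref{app:adm}, describes the subroutine. It
also shows that step 2 needs only $g_k$, and not the unknown vector $e_k$.

\begin{prop}\label{prop:adm}
Let $z\in Z$, suppose that $\nabla F(z)+e$ is known, and suppose that $e=0$ if
$K\ge2$. Applied to $\cL(\cdot\,;c,e)$ from $z$, Algorithm~\ref{alg:adm} makes at most
$2KN+(K-1)n$ oracle calls and returns $z^+\in Z$ with
\[
\E\|z^+-z^*(c,e)\|_W^2\le\tfrac1{400}\|z-z^*(c,e)\|_W^2 .
\]
\end{prop}

The second result, proved in Subsection~\ref{sub:outer}, bounds the residuals of
the outer loop. We abbreviate $z_k^*=(x_k^*,y_k^*):=z^*(x_{k-1},0)$.

\begin{prop}\label{prop:outer}
The iterates of DIP satisfy
\[
\frac1T\sum_{k=1}^T\E\|\nabla M_\vartheta(x_{k-1})\|^2\le\frac{\eps^2}4,\qquad
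\frac1T\sum_{k=1}^T\E\|z_{k-1}-z_k^*\|_W^2\le\frac{2\eps^2}L,
\]
and the output $\hat x$ is $\eps$-stationary.
\end{prop}

Together, these propositions give the upper bound in \eqref{eq:rate}.

\begin{thm}\label{thm:upper}
Under (A1)--(A3), DIP returns an $\eps$-stationary point after
$O(n+\cR[1+L\Delta/\eps^2])$ oracle calls.
\end{thm}

\begin{proof}
Only the calls remain to be counted. Note that $\bar\kappa=\kappa$ in case (S) and
$\bar\kappa=8r^2$ in case (C).

If $K=1$, then $\alpha\le\bar\kappa\le\sqrt n$. Hence $N=O(\bar\kappa^2)$,
$b=O(\sqrt n\,\alpha+\bar\kappa^2)$, and $n/q\le\sqrt n\,\alpha$, so the total is
$n+O(T[\sqrt n\,\alpha+\bar\kappa^2])$. Since
$\bar\kappa^2\le\sqrt n\,\bar\kappa\le n^{3/4}\sqrt{\bar\kappa}$, the bracket is $O(\cR)$
in both cases.

If $K\ge2$, then $\gamma=L/(54\sqrt n)$ and $\sqrt n=O(\bar\kappa)$. Hence $N=O(n)$
and $K=O(\sqrt{\bar\kappa}/n^{1/4})$, so an iteration costs
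$O(n^{3/4}\sqrt{\bar\kappa})$. This quantity is both $O(\sqrt n\,\bar\kappa)$ and
$O(\bar\kappa^2)$, so it is again $O(\cR)$.
\end{proof}

The next theorem, proved in Section~\ref{sec:lower}, shows that no method does better.

\begin{thm}\label{thm:lower}
There are absolute constants $c_0,C_0>0$ with the following property. Let $n\ge1$
and $L\Delta/\eps^2\ge C_0$, and let $\kappa\ge C_0$ in case (S) or $r\ge C_0$ in
case (C). For every randomized method that makes at most
$c_0(n+\cR L\Delta/\eps^2)$ oracle calls, there is an instance satisfying
(A1)--(A3) on which its output is not $\eps$-stationary. In this instance, every
$F_i$ is $L$-smooth, $X=\R^d$, $y_0=y(x_0)$, and $Y$ is $\R^d$ in case (S) and a
ball in case (C).
\end{thm}

We close with two remarks on case (S), in which one run of Algorithm~\ref{alg:adm}
with exact gradients costs $O(n+n^{3/4}\sqrt\kappa)$ calls. First, running it with
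$X$ replaced by $\{x_0\}$ divides the mean of $\|y_0-y(x_0)\|^2$ by at least $400$.
A poor $y_0$ is therefore repaired by logarithmically many runs.

Second, suppose $X=\R^d$. Then $\Phi$ is $(1+\kappa)L$-smooth, because the
maximizer $y(\cdot)$ is $\kappa$-Lipschitz, and
$\nabla\Phi(x_k^*)=\nabla M(x_{k-1})$. By Propositions~\ref{prop:adm}
and~\ref{prop:outer}, $O(\log2\kappa)$ further runs with center $\hat x=x_{k-1}$,
started from $z_{k-1}$, produce a point $x$ with $\E\|\nabla\Phi(x)\|\le\eps$.
Conversely, $\|\nabla M\|\le2\|\nabla\Phi\|$ by the $L$-strong convexity of the
problem defining $M$, so Theorem~\ref{thm:lower} covers this criterion too.

\section{Convergence Analysis of the DIP Method}\label{sec:cvg}

The first subsection below records the effects of dampening and sampling. The
second combines them to prove Proposition~\ref{prop:outer}. Throughout,
$\Delta':=\Delta+\eps^2/(8L)$.

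\subsection{Preliminary Results}

Part (a) of the next lemma is where dampening enters the outer loop. It bounds the
motion of the multiplier by that of the prox center.

\begin{lem}\label{lem:prelim}
For all $c,c'\in X$ and all $e$:
\begin{itemize}
\item[(a)] $\|z^*(c,0)-z^*(c',0)\|_W\le2\sqrt L\,\|c-c'\|$ and
$\|z^*(c,e)-z^*(c,0)\|_W\le\|e\|/\sqrt{\bar\mu}$;
\item[(b)] $\|\nabla M(c)-\nabla M_\vartheta(c)\|\le\eps/2$;
\item[(c)] $M_\vartheta(x_0)-\inf M_\vartheta\le\Delta'$ and $\|z_0-z_1^*\|_W^2\le4\Delta'$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The map $\mathcal T:=(\nabla_x\cL,-\nabla_y\cL)$ satisfies
$\inner{\mathcal T(z)-\mathcal T(z')}{z-z'}\ge\|z-z'\|_W^2$. If $z$ and $z'$ solve the
variational inequalities on $Z$ for $\mathcal T$ and $\mathcal T+w$, it follows that
$\|z-z'\|_W^2\le\inner w{z-z'}$, and hence
$\|z-z'\|_W^2\le\|w_x\|^2/L+\|w_y\|^2/\bar\mu$. Take $w=(2L[c-c'],0)$ and
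$w=(e_x,-e_y)$.

(b) Only case (C) needs an argument. The functions $\varphi:=\Phi+L\|\cdot-c\|^2$ and
$\varphi_\vartheta:=\Phi_\vartheta+L\|\cdot-c\|^2$ are $L$-strongly convex, and
$0\le\varphi-\varphi_\vartheta\le\vartheta D^2/2$. Their minimizers $u$ and $u_\vartheta$ on
$X$ thus satisfy
\[
L\|u-u_\vartheta\|^2\le\varphi(u_\vartheta)-\varphi(u)+\varphi_\vartheta(u)-\varphi_\vartheta(u_\vartheta)
\le\frac{\vartheta D^2}2=\frac{\eps^2}{16L},
\]
that is, $2L\|u-u_\vartheta\|\le\eps/2$.

(c) Let $y^\circ$ maximize $F_\vartheta(x_0,\cdot)$. By (A3) and the choice of $\vartheta$,
\[
\Phi_\vartheta(x_0)-\inf_X\Phi_\vartheta+\frac{\bar\mu}2\|y_0-y^\circ\|^2\le\Delta',
\]
which gives the first claim. Writing $\cL=\cL(\cdot\,;x_0,0)$, we have
\[
\Phi_\vartheta(x_0)-M_\vartheta(x_0)
=[\cL(x_0,y^\circ)-\cL(x_0,y_1^*)]+[\cL(x_0,y_1^*)-\cL(z_1^*)]
\ge\tfrac12\|(x_0,y^\circ)-z_1^*\|_W^2 .
\]
Hence $\|z_0-z_1^*\|_W^2\le2\bar\mu\|y_0-y^\circ\|^2
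+4[\Phi_\vartheta(x_0)-\inf_X\Phi_\vartheta]\le4\Delta'$.
\end{proof}

\begin{lem}\label{lem:err}
It holds that
\[
\frac1{\bar\mu}\sum_{k=1}^T\E\|e_k\|^2\le
\frac1{400}\Big[\sum_{k=1}^T\E\|z_k-z_{k-1}\|_W^2+\frac{T\eps^2}{8L}\Big].
\]
\end{lem}

\begin{proof}
We may assume $K=1$. By (A1), $\mathcal D(z,z')$ is an unbiased estimate of
$\nabla F(z)-\nabla F(z')$ with variance at most $L^2\|z-z'\|^2/b$. Each $e_k$ is a sum
of martingale differences, and each increment of $\tilde g$ enters at most $q$ of the
$e_k$. Therefore
\[
\sum_{k=1}^T\E\|e_k\|^2\le\frac{L^2}b\sum_{k=1}^T
\E\big[q\|\tilde z_k-\tilde z_{k-1}\|^2+\|z_{k-1}-\tilde z_{k-1}\|^2\big].
\]
In both cases, $L^2\|\tilde z_k-\tilde z_{k-1}\|^2/\bar\mu\le\alpha^2\|z_k-z_{k-1}\|_W^2$.
The quantity $L^2\|z_{k-1}-\tilde z_{k-1}\|^2/\bar\mu$ is zero in case (S), and is at
most $\bar\kappa^2\vartheta D^2=\bar\kappa^2\eps^2/(8L)$ in case (C). Now use the value
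of $b$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:outer}}\label{sub:outer}

\begin{proof}
Define nonnegative numbers by
\[
\mathsf a^2:=\sum_{k=1}^T\E\|z_k-z_k^*\|_W^2,\quad
\mathsf s^2:=\sum_{k=1}^T\E\|z_{k-1}-z_k^*\|_W^2,\quad
\mathsf d^2:=L\sum_{k=1}^T\E\|x_k^*-x_{k-1}\|^2,
\]
together with $\mathsf e^2:=\sum_k\E\|e_k\|^2/\bar\mu$ and
$\mathsf t^2:=T\eps^2/(8L)$. We use Minkowski's inequality repeatedly.
Proposition~\ref{prop:adm} and Lemmas~\ref{lem:prelim}(a) and~\ref{lem:err} give
\[
\mathsf a\le\frac{\mathsf s+\mathsf e}{20}+\mathsf e,\qquad
\mathsf e\le\frac{\mathsf a+\mathsf s+\mathsf t}{20},
\]
so $379\,\mathsf a\le41\,\mathsf s+21\,\mathsf t$ and hence
$9\mathsf a\le\mathsf s+\mathsf t$. Lemma~\ref{lem:prelim}(a) also yields
\[
\|z_k-z_{k+1}^*\|_W\le\|z_k-z_k^*\|_W+2\sqrt L\|x_k-x_{k-1}\|
\le3\|z_k-z_k^*\|_W+2\sqrt L\|x_k^*-x_{k-1}\| .
\]
With Lemma~\ref{lem:prelim}(c), we obtain
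\begin{equation}\label{eq:sa}
\mathsf s\le2\sqrt{\Delta'}+3\mathsf a+2\mathsf d,\qquad\text{and thus}\qquad
6\mathsf a\le2\sqrt{\Delta'}+\mathsf t+2\mathsf d .
\end{equation}

Next, $x_k^*$ attains the minimum that defines $M_\vartheta(x_{k-1})$, so
\[
M_\vartheta(x_k)\le\Phi_\vartheta(x_k^*)+L\|x_k^*-x_k\|^2
=M_\vartheta(x_{k-1})-L\|x_k^*-x_{k-1}\|^2+L\|x_k^*-x_k\|^2 .
\]
Summing over $k$ and using \eqref{eq:sa} gives
$\mathsf d^2\le\Delta'+\mathsf a^2\le\Delta'+(4\Delta'+\mathsf t^2+4\mathsf d^2)/12$,
that is, $\mathsf d^2\le2\Delta'+\mathsf t^2/8$. The choice of $T$ ensures
$\Delta'\le3T\eps^2/(128L)$, whence $\mathsf d^2\le T\eps^2/(16L)$.

The first bound follows because its left side equals $4L\mathsf d^2/T$. For the
second, \eqref{eq:sa} gives
$\mathsf s\le3\sqrt{\Delta'}+\mathsf t/2+3\mathsf d\le1.4\,\eps\sqrt{T/L}$. Finally,
the first bound and Lemma~\ref{lem:prelim}(b) imply $\E\|\nabla M(\hat x)\|\le\eps$.
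\end{proof}

\section{Optimality of the DIP Method}\label{sec:lower}

This section proves Theorem~\ref{thm:lower} in three stages.
Subsection~\ref{sub:relay} builds quadratic finite sums through which information
travels slowly. Subsection~\ref{sub:chain} joins copies of them into a min-max
problem, and Subsection~\ref{sub:scale} rescales the result. Symbols introduced here
are unrelated to the parameters in \eqref{eq:par}.

\subsection{Relays}\label{sub:relay}

Let $\lambda\ge1$, $\tau\in(0,1]$, and an integer $T_0\ge1$ be given. A
\emph{$(\lambda,\tau,T_0)$-relay} consists of a finite set $\cV$, a nonempty set of
\emph{outputs} $\cO\subseteq\cV$, symmetric matrices $Q_1,\dots,Q_n$, and vectors
$f_1,\dots,f_n$ with entries indexed by $\cV$. With $\phi:=\max_i\|f_i\|$, it must satisfy:
\begin{itemize}
\item[(R1)] $Q\succeq I/5$, and every $Q_i$ has nonpositive off-diagonal entries and
absolute row sums at most $6\lambda$;
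\item[(R2)] $\tau^2\phi^2\le\lambda$ and $\tau^2\phi\|f\|\le1$;
\item[(R3)] the entries of $h:=Q^{-1}f$ on $\cO$ all equal $|\cO|^{-1/2}$;
\item[(R4)] for all $t<T_0$ and all indices $i_1,\dots,i_t$, the set $\cS_t$ contains at
most $|\cO|/4$ outputs, where $\cS_0:=\emptyset$ and
\[
\cS_s:=\cS_{s-1}\cup\operatorname{supp}f_{i_s}\cup
\{u:(Q_{i_s})_{uu'}\ne0\text{ for some }u'\in\cS_{s-1}\}.
\]
\end{itemize}
These conditions imply
\begin{equation}\label{eq:rel}
\tau\|f\|\le1,\qquad1\le\|h\|\le5\|f\| .
\end{equation}

Crossing a relay will cost $T_0$ calls and use up $O(1/\tau)$ of the gap, so we want
$\tau T_0$ to be large. The construction rests on the fact that the adjacency matrix
of an $n$-ary tree has norm of order $\sqrt n$ (compare \cite{Kesten}), while the
edges with any one label form a matrix of norm at most $2$.

\begin{lem}\label{lem:tree}
Let $m\ge1$ and $1\le k\le n$ be integers, and let $\tau\in(0,1]$. Suppose that $m=1$
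or $\tau=1$, and that $m^2\max\{1,\tau\sqrt k\}\le\lambda$. Then there is a
$(\lambda,\tau,\lceil mk/12\rceil)$-relay with $\|f\|=1/\tau$.
\end{lem}

\begin{proof}
Let $\cV$ be the tree of words of length at most $m$ over $k$ letters, and let $\cO$
be the words of length $m$. The edge from $u$ to $ua$ has label $a$. Put $c_0:=\tau$,
$c_m:=1$, and $c_j:=\sqrt m$ for $0<j<m$. Given $y\in\R^\cV$, draw a uniform word of
length $m$, let $u_j$ be its prefix of length $j$, and set $\xi_j:=c_jk^{j/2}y_{u_j}$.
Define $Q$ and the $f_i$ by
\[
\inner y{Qy}:=y_\emptyset^2+m\sum_{j=1}^m\E(\xi_j-\xi_{j-1})^2,\qquad
\inner{f_i}y:=y_\emptyset/\tau .
\]
Then (R2) is clear. The minimizer of $\frac12\inner y{Qy}-\inner fy$ has
$y_\emptyset=1/\tau$ and $\xi_j\equiv1$, which proves (R3). By Cauchy--Schwarz,
$\E\xi_j^2\le2\inner y{Qy}$ for every $j$, and hence
\[
\|y\|^2=y_\emptyset^2+\frac1m\sum_{0<j<m}\E\xi_j^2+\E\xi_m^2\le5\inner y{Qy}.
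\]

The diagonal entries of $Q$ are at most $2m^2$. An edge between levels $j-1$ and $j$
has the entry $-mc_{j-1}c_j/\sqrt k$, and $c_{j-1}c_j\le m\tau$ by hypothesis. Assign a
letter to each index $i$ so that each letter $a$ is used $n_a\ge n/(2k)$ times. If $i$
has letter $a$, obtain $Q_i$ from $Q$ by keeping the diagonal, multiplying the edges
labeled $a$ by $n/n_a$, and deleting all other edges. The $Q_i$ average to $Q$. A
vertex meets at most two edges with a given label, so the absolute row sums of $Q_i$
are at most $2m^2+4m^2\tau\sqrt k\le6\lambda$. This proves (R1).

By induction, every word in $\cS_t$ is a subsequence of the letters of
$i_1,\dots,i_t$. For $t<mk/12$, the number of outputs in $\cS_t$ is therefore at most
$\binom tm\le(\mathrm et/m)^m\le k^m/4$, which is (R4).
\end{proof}

\begin{lem}\label{lem:relays}
For every $\lambda\ge1$, there are $(\lambda,\tau,T_0)$-relays with:
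\begin{itemize}
\item[(a)] $\tau T_0\ge\frac1{24}\min\{\sqrt n\,\lambda,\,n^{3/4}\sqrt\lambda\}$;
\item[(b)] $\tau T_0\ge\frac1{48}\big(\min\{n^{3/4}\sqrt\lambda,\,\lambda^2\}+\sqrt{n\lambda}\big)$
and $\|f\|=1$.
\end{itemize}
Each of these relays has $\tau=1$ or $T_0\le n$.
\end{lem}

\begin{proof}
If $\lambda\ge\sqrt n$, apply Lemma~\ref{lem:tree} with
$(m,k,\tau)=(\lfloor\sqrt\lambda/n^{1/4}\rfloor,n,1)$. Then
$T_0\ge n^{3/4}\sqrt\lambda/24$, which gives both parts.

Now let $\lambda<\sqrt n$. For (a), take $(m,k,\tau)=(1,n,\lambda/\sqrt n)$. For (b),
take the better of two relays. The first has $(m,k,\tau)=(1,\lfloor\lambda^2\rfloor,1)$,
so $\tau T_0\ge\lambda^2/24$. In the second, $\cV=\cO=\{1,\dots,n\}$, $Q_i=I$, $f_i$ is
$\sqrt n$ times the $i$th unit vector, $\tau=\sqrt{\lambda/n}$, and
$T_0=\lceil n/4\rceil$. Here $\phi=\sqrt n$, $\|f\|=1$, $h=f$, and $|\cS_t|\le t$. Thus
(R1)--(R4) hold, and $\tau T_0\ge\sqrt{n\lambda}/4$.
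\end{proof}

\subsection{A Chain of Relays}\label{sub:chain}

The goal of this subsection is the following result.

\begin{prop}\label{prop:chain}
There is an absolute constant $C_1\ge2$ with the following property. For every
$(\lambda,\tau,T_0)$-relay and integer $B\ge1$, there are a dimension $d$ and random
functions $G_1,\dots,G_n$ on $\R^d\times\R^d$ such that:
\begin{itemize}
\item[(a)] each $(x,y)\mapsto G_i(x,y/\sqrt\lambda)$ is $C_1$-smooth, and $G(x,\cdot)$ is
$\frac1{12}$-strongly concave;
\item[(b)] the maximizer $y(x)$ and the maximum $\Xi(x)$ of $G(x,\cdot)$ satisfy
$y(0)=0$, $\|y(x)\|\le13\|f\|$, and $\Xi(0)-\inf\Xi\le C_1B/\tau$;
\item[(c)] with probability above $1/2$, a method making fewer than $BT_0$ oracle calls
outputs a point at distance more than $1/8$ from $\{x:\|\nabla\Xi(x)\|\le1/C_1\}$.
\end{itemize}
\end{prop}

We first construct the $G_i$. Fix a smooth nondecreasing function $\sigma$ that equals
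$0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$, and let $\omega:=1-\sigma$. For
$p\in\R^{B+1}$, $w\in\R^\cV$, and $j=1,\dots,B$, define
\[
S_j(p):=\omega\Big(\sum_{l\le j}\omega(p_l)^2\Big)\,\omega(p_{j+1}),\qquad
\Gamma(w):=\sigma\Big(\frac1{|\cO|}\sum_{u\in\cO}\sigma\big(|\cO|^{1/2}w_u\big)\Big),
\]
and $v(s):=\int_0^s\sigma(3|t|)\,\omega(\tau t/2)\,dt$. Observe that
\begin{equation}\label{eq:v}
0\le v'\le1,\quad v\le\frac4{3\tau},\quad v(s)=0\ \text{ if }|s|\le\frac19,\quad
v'(s)=1\ \text{ if }|s|\ge\frac29\text{ and }s\le\frac2{3\tau}.
\end{equation}
For $q=(q_1,\dots,q_B)\in(\R^\cV)^B$, put $\Gamma_0:=1$ and $\Gamma_j:=\Gamma(q_j)$, and set
\[
H_i(p,q):=\sum_{j=1}^B\inner{f_i}{q_j}S_j(\tau p)-\frac{\inner fh}2\|S(\tau p)\|^2
-\sum_{l=1}^{B+1}\big[\eta\,\Gamma_{l-1}\sin p_l+\Lambda v(p_l)\big].
\]
Informally, $S$ drives only the relay that precedes the first small coordinate of $p$,
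and $\Gamma$ releases that coordinate once enough outputs of the relay have responded.

Let $U$ and $V$ be independent, uniformly random matrices with orthonormal columns in
$\R^d$. Their columns are indexed by the coordinates of $p$ and of $q$, respectively.
Write $y_{j,u}:=(V^\top y)_{j,u}$ and define
\begin{equation}\label{eq:P}
P_i(y):=3\lambda\|y\|^2-\frac12\sum_{j=1}^B\sum_{u,u'\in\cV}
(6\lambda I-Q_i)_{uu'}\,y_{j,u}\,y_{j,u'}\;
\chi\Big(\frac{y_{j,u}^2+y_{j,u'}^2}{1+\|y\|^2}\Big),
\end{equation}
where $\chi(s):=\sigma(1+\nu\log(s/\nu^2))$ and $\chi(0):=0$. The cutoff $\chi$ vanishes
on $[0,s_0]$, where $s_0:=\nu^2\exp(-\frac2{3\nu})$. Let $P_i^0$ be the same function
with $\chi$ replaced by $1$, so that $P^0(Vq)=\frac12\sum_j\inner{q_j}{Qq_j}$.

Finally, let $\rho_R(x):=\omega(\|x\|/(3R))\,x$. This map is the identity for
$\|x\|\le R$ and is zero for $\|x\|\ge2R$. With $R':=R_0/(\tau^2\phi)\ge R_0\|f\|$, define
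\[
G_i(x,y):=H_i\big(U^\top\rho_R(x),\,V^\top\rho_{R'}(y)\big)
+\max\{\|x\|-R/2,\,0\}^2-P_i(y).
\]

The parameters are chosen in this order: absolute constants $\eta\in(0,1]$ (small),
$R_0\ge14$ (large), and $\Lambda$; then $R$ (large); then $\nu$ (small); and last $d$
(large). The letter $C$ denotes absolute constants that depend on none of them. The
symbol $o(1)$ denotes terms that tend to zero with $\nu$, uniformly in $x$, $d$, $U$,
and $V$.

\begin{proof}[Proof of Proposition~\ref{prop:chain}(a)]
The first two derivatives of $\Gamma$ and $v$ are bounded by $C$, and
Lemma~\ref{lem:S} gives the same for $S$. Since $\Gamma$ depends only on the outputs and
$\nabla\Gamma(0)=0$, we also have
\begin{equation}\label{eq:Gam}
\|\nabla\Gamma(w)\|\le C\,\|(w_u)_{u\in\cO}\| .
\end{equation}
The terms $\Gamma_{l-1}\sin p_l$ involve disjoint sets of variables. Hence, for
$\|q\|\le2R'$, conditions (R2) and \eqref{eq:rel} give
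\begin{gather*}
\|\nabla^2_{pp}H_i\|\le C(\tau^2\phi R'+\tau^2\|f\|^2+1+\Lambda)\le C(R_0+\Lambda),\qquad
\|\nabla^2_{pq}H_i\|\le C(\tau\phi+1)\le C\sqrt\lambda,\\
\|\nabla^2_{qq}H_i\|\le C\eta,\qquad
\|\nabla_qH_i\|\le C(\phi+\eta R'),\qquad
\|\nabla_qH\|\le C(\|f\|+\eta R').
\end{gather*}
On the same set, $\|\nabla_pH_i\|\le A$ for some $A\ge1$ that does not depend on $R$,
$\nu$, or $d$. Take $R\ge A$.

The first and second derivatives of $\rho_R$ are bounded by $C$ and $C/R$. By the chain
rule, the $xx$, $xy$, and $yy$ Hessian blocks of the first term of $G_i$ have norms at most
\[
C(R_0+\Lambda),\qquad C\sqrt\lambda,\qquad C(\eta+\phi/R')\le C\lambda .
\]
For the average over $i$, the last bound improves to
$C(\eta+\|f\|/R')\le C(\eta+1/R_0)$. We choose $\eta$ and $R_0$ so that this is at most
$1/12$. The second term of $G_i$ is $2$-smooth. By Lemma~\ref{lem:P}(a), for small $\nu$
each $P_i$ is $19\lambda$-smooth and $P$ is $\frac16$-strongly convex. Both claims follow.
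\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chain}(b)]
Fix $x$, and let $p:=U^\top\rho_R(x)$, $\bar q_j:=S_j(\tau p)h$, and $\bar y:=V\bar q$. By
Lemma~\ref{lem:S} and \eqref{eq:rel}, $\|\bar y\|\le8\|f\|<R'$. Since
$Q\bar q_j=S_j(\tau p)f$, Lemma~\ref{lem:P}(b) gives
\[
\nabla_yG(x,\bar y)=-\eta V\big(\nabla\Gamma(\bar q_j)\sin p_{j+1}\big)_{j=1}^B+o(1).
\]
By (R3) and \eqref{eq:Gam}, $\|\nabla\Gamma(\bar q_j)\|\le CS_j(\tau p)$. This gradient
vanishes if $S_j(\tau p)\in\{0,1\}$, because $\sigma'(0)=\sigma'(1)=0$. For small $\eta$
and $\nu$, strong concavity therefore yields
\begin{equation}\label{eq:ybar}
\|y(x)-\bar y\|\le1,\qquad\text{and}\qquad
\|y(x)-\bar y\|=o(1)\ \text{ if }S(\tau p)\in\{0,1\}^B .
\end{equation}
In particular, $\|y(x)\|\le13\|f\|<R'$.

We have $S(0)=0$, and $P=3\lambda\|\cdot\|^2$ near the origin, so $y(0)=0$ and $\Xi(0)=0$.
At $\bar y$, the first two terms of $H$ sum to $P^0(\bar y)$. Hence \eqref{eq:v} gives
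\[
\Xi(x)\ge G(x,\bar y)\ge-(B+1)\Big(\eta+\frac{4\Lambda}{3\tau}\Big)-o(1),
\]
which proves the bound on the gap.
\end{proof}

Part (c) relies on the next lemma, which locates the near-stationary points.

\begin{lem}\label{lem:grad}
If $\|\nabla\Xi(x)\|\le\eta/4$, then $\|x\|<R$ and $(U^\top x)_{B+1}>2/3$.
\end{lem}

\begin{proof}
We have $\nabla\Xi(x)=\nabla_xG(x,y(x))$. The first term of $G$ contributes a vector of
norm at most $CA$. The second contributes $\beta x$, where $\beta\ge0$ and
$\beta\|x\|=2\max\{\|x\|-R/2,0\}$, with $\beta=0$ for $\|x\|\le R/2$. The hypothesis gives
$\beta\|x\|\le1+CA$. For large $R$, this forces $\|x\|<R$ and $\beta\le\eta\tau/8$.

Thus, with $p=U^\top x$ and $q=V^\top y(x)$,
\begin{equation}\label{eq:partial}
(U^\top\nabla\Xi(x))_l=\tau\sum_{j=1}^B\inner f{q_j-\bar q_j}\,(\partial_lS_j)(\tau p)
-\eta\,\Gamma_{l-1}\cos p_l-\Lambda v'(p_l)+\beta p_l .
\end{equation}
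By \eqref{eq:rel} and Lemma~\ref{lem:S}, the first term is at most $C\|y(x)-\bar y\|$ in
absolute value. Set $\Lambda:=C+2$ for this $C$.

Call $l$ \emph{low} if $p_l\le2/(3\tau)$, and note that $\beta p_l\le\eta/12$ for such $l$.
It suffices to show that no index is low. If a low index has $|p_l|\ge2/9$, then
\eqref{eq:v} and \eqref{eq:ybar} show that \eqref{eq:partial} is at most $-1+\eta/12$.
This contradicts the hypothesis.

Hence every low index has $|p_l|<2/9$. It follows that $\omega(\tau p_l)$ is $1$ for low
indices and $0$ for the others. Suppose that a low index exists, and let $l$ be the
first one. Then $S_j(\tau p)$ is $1$ for $j=l-1$ and $0$ otherwise. By \eqref{eq:ybar} and
(R3), the first term of \eqref{eq:partial} is $o(1)$ and $\Gamma_{l-1}=1-o(1)$. So
\eqref{eq:partial} is at most $-\eta\cos(2/9)+\eta/12+o(1)<-\eta/4$, which is again a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chain}(c)]
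By conditioning on its random seed, we may take the method to be deterministic. Divide
its calls into consecutive stages of $T_0$ calls each, so that it stops in a stage
$j\le B$. Suppose that $t<T_0$ calls of stage $j$ have been made, with indices
$i_1,\dots,i_t$. At that moment, declare the following columns \emph{known}: the first $j$
columns of $U$, the columns of $V$ in blocks $1,\dots,j-1$, and the columns $(j,u)$ of $V$
with $u\in\cS_t$. The known set only grows, and it never contains the last column of $U$.

Call $(x,y)$ \emph{quiet} if $|\inner wx|\le\delta\|x\|$ for every unknown column $w$ of $U$
and $|\inner wy|\le\delta\|y\|$ for every unknown column $w$ of $V$. Here $\delta>0$ is fixed
so that
\[
2R\delta<\tfrac19,\qquad2R'\delta|\cO|^{1/2}<\tfrac13,\qquad2\delta^2<s_0 .
\]

We claim that if the next call $(i,x,y)$ is quiet, then $G_i$ is unchanged near $(x,y)$
when the columns still unknown after that call are replaced by zero. Indeed, the
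following hold near $(x,y)$, both before and after the replacement.
\begin{itemize}
\item For $l>j$, we have $|p_l|<1/9$. Hence $v(p_l)=0$, $\omega(\tau p_l)=1$, and
$S_l(\tau p)=0$.
\item For $l\ge j$, we have $\Gamma_l=0$. This is because unknown outputs contribute zero
to the inner sum in $\Gamma$, and at most a quarter of the outputs in block $l$ are known,
by (R4).
\item For $l\le j$, the term $\inner{f_i}{q_l}$ involves only columns known after the call.
\item A summand of \eqref{eq:P} with two unknown columns vanishes, by the cutoff. Every
other summand with a nonzero coefficient involves only columns known after the call.
\end{itemize}
This proves the claim.

Now consider the \emph{ideal run}, in which every call is answered with this
replacement. Its queries, indices, and output are functions of the columns known when
they are produced. Given its history, each unknown column is therefore uniform on the
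unit sphere orthogonal to the known columns of the same matrix.

Let $N_0$ be the total number of columns. By Markov's inequality and a union bound,
the probability that some query or the output $(\hat x,0)$ of the ideal run is not quiet
is at most $BT_0N_0/(\delta^2(d-N_0))$. This is below $1/2$ for large $d$. Outside this
event, the claim shows that the true and ideal runs coincide, and hence
$|(U^\top\hat x)_{B+1}|\le\delta\|\hat x\|$.

Take $C_1\ge4/\eta$. If $\hat x$ were within $1/8$ of the set in (c),
Lemma~\ref{lem:grad} would give $\|\hat x\|\le2R$ and
$(U^\top\hat x)_{B+1}>1/2>2R\delta$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sub:scale}

\begin{proof}
Let $z_0=0$, and in case (C) let $Y$ be the ball of radius $D/2$ about the origin. It
suffices to exhibit a random instance on which the mean of $\|\nabla M(\hat x)\|$ exceeds
$\eps$. We treat the two terms of the bound separately.

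For the term $n$, let $w_1,\dots,w_n$ be a uniformly random orthonormal basis of $\R^n$
and set
\[
F_i(x,y):=\frac L2\|x\|^2-5\eps\sqrt n\,\inner{w_i}x-\frac L2\|y\|^2 .
\]
The gap is $25\eps^2/(2L)\le\Delta$, and
$\nabla M(x)=\frac23\big(Lx-5\eps n^{-1/2}\sum_iw_i\big)$. After at most $n/2$ calls, the
sum of the unqueried $w_i$ has norm at least $\sqrt{n/2}$, and its conditional law is
symmetric. Jensen's inequality for the two signs gives
$\E\|\nabla M(\hat x)\|\ge\frac23\cdot\frac{5\eps}{\sqrt2}>\eps$.

For the other term, set $\lambda:=\kappa/(12C_1)$ in case (S) and
$\lambda:=(r/(52C_1^2))^2$ in case (C). Then $\lambda\ge1$ if $C_0$ is large. Take the relay
of Lemma~\ref{lem:relays}(a) or (b), respectively, so that $\tau T_0=\Omega(\cR)$. Let
\[
a:=\frac{2C_1^2\eps}L,\qquad
B:=\Big\lfloor\frac{\tau L\Delta}{4C_1^4\eps^2}\Big\rfloor .
\]
If $B=0$ and $C_0\ge4C_1^4$, then $\tau<1$, and hence $T_0\le n$. In that case
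$\cR L\Delta/\eps^2=O(n)$, and the preceding paragraph suffices.

If $B\ge1$, take the $G_i$ of Proposition~\ref{prop:chain} and define
\[
F_i(x,y):=\frac{La^2}{C_1}\,G_i\Big(\frac xa,\frac y{a\sqrt\lambda}\Big).
\]
Each $F_i$ is $L$-smooth, and $F(x,\cdot)$ is $L/(12C_1\lambda)$-strongly concave. This
modulus equals $\mu$ in case (S). In case (C), the unconstrained maximizers have norm at
most $13a\sqrt\lambda=D/2$, so they lie in $Y$. In both cases,
$\Phi(x)=La^2\,\Xi(x/a)/C_1$, $y(x_0)=y_0$, and the gap is at most $La^2B/\tau\le\Delta$.

Suppose that $\|\nabla M(\hat x)\|\le2\eps$. Then the prox point $\hat x^+$ satisfies
$\|\hat x^+-\hat x\|\le\eps/L\le a/8$ and $\|\nabla\Phi(\hat x^+)\|\le2\eps$, that is,
$\|\nabla\Xi(\hat x^+/a)\|\le1/C_1$. By Proposition~\ref{prop:chain}(c), this has
probability below $1/2$ for a method making fewer than $BT_0$ calls. Such a method has
$\E\|\nabla M(\hat x)\|>\eps$. Since $BT_0=\Omega(\cR L\Delta/\eps^2)$, the proof is complete.
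\end{proof}

\section{Concluding Remarks}\label{sec:concl}

Theorems~\ref{thm:upper} and~\ref{thm:lower} determine the complexity of \eqref{eq:main}
up to an absolute constant. They also show that smoothness of every component gives no
worst-case advantage over mean-square smoothness.

Some questions are not addressed here. The hard instances have very large dimension,
and their components are not concave in $y$. Faster methods may thus exist in low
dimension, or when every $F_i(x,\cdot)$ is concave. We have not treated criteria that
measure the gradient of $F$ in both blocks. Lastly, the constants in \eqref{eq:par} were
chosen to keep the proofs short, and DIP has not been tested numerically.

\appendix

\section{Technical Bounds}

This appendix proves the two derivative estimates used in Subsection~\ref{sub:chain},
in the notation of that subsection.

\begin{lem}\label{lem:S}
The map $S=(S_1,\dots,S_B)$ satisfies $\|S\|\le\sqrt2$, and its first two derivatives are
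bounded by an absolute constant.
\end{lem}

\begin{proof}
Fix $p$ and a unit vector $w$. Let $r_j:=\sum_{l\le j}\omega(p_l)^2$ and
$J:=\{j\le B:r_j\le2/3\}$. If $j\notin J$, then $S_j$ vanishes near $p$. Since $J$ is an
initial segment, $\sum_{j\in J}\omega(p_{j+1})^2\le2$, which gives the first claim.

We have $\|\nabla r_j\|^2\le Cr_j$ and $\|\nabla^2r_j\|\le C$. For $j\in J$, the first two
derivatives of $S_j$ along $w$ are therefore at most $C(\omega(p_{j+1})+|w_{j+1}|)$ in
absolute value. Square these bounds and sum over $j\in J$. Mixed second derivatives
follow by polarization.
\end{proof}

\begin{lem}\label{lem:P}
As $\nu\downarrow0$, the following hold uniformly in $d$ and $V$:
\begin{itemize}
\item[(a)] $\nabla^2P\succeq(\frac15-o(1))I$ and $\|\nabla^2P_i\|\le18\lambda+o(1)$ on $\R^d$;
\item[(b)] $P-P^0$ and its gradient are $o(1)$ on every ball of fixed radius about the origin.
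\end{itemize}
\end{lem}

\begin{proof}
Consider one monomial $\pi:=y_{j,u}y_{j,u'}$ of \eqref{eq:P}. Let
$\varrho^2:=y_{j,u}^2+y_{j,u'}^2$, and write $\tilde\chi(y)$ for its cutoff factor, which
vanishes near $\{\varrho=0\}$. We have $|\pi|\le\varrho^2$ and $\|\nabla\pi\|\le2\varrho$. Since
$\varrho^2\le2\|y\|^2$, the first two derivatives of $\log(\varrho^2/(1+\|y\|^2))$ are bounded
by $C/\varrho$ and $C/\varrho^2$. For $\nu\le1$, it follows that
\[
\|\nabla\tilde\chi\|\le\frac{C\nu}\varrho,\qquad
\|\nabla^2\tilde\chi\|\le\frac{C\nu}{\varrho^2},\qquad
\|\nabla^2(\tilde\chi\pi)-\tilde\chi\nabla^2\pi\|\le C\nu .
\]

(a) Let $E_i$ be block diagonal with $B$ blocks equal to $6\lambda I-Q_i$. By (R1), its
entries are nonnegative and its row sums are at most $12\lambda$. The last display gives
$\nabla^2P_i=6\lambda I-V\tilde E_iV^\top+o(1)$, where $\tilde E_i$ is symmetric and
$0\le\tilde E_i\le E_i$ entrywise. This proves the second bound. The first follows from
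\[
\inner w{\tilde Ew}\le\inner{|w|}{E|w|}\le(6\lambda-\tfrac15)\|w\|^2,
\]
where $|w|$ is the entrywise absolute value.

(b) The function $(1-\tilde\chi)\pi$ and its gradient are bounded by $\varrho^2$ and $C\varrho$,
and both vanish unless $\varrho\le\nu\sqrt{1+\|y\|^2}$.
\end{proof}

\section{Statement and Analysis of the Subroutine}\label{app:adm}

Fix $\cL=\cL(\cdot\,;c,e)$, with saddle point $z^*=(x^*,y^*)$. Let $\cL_i$ be defined as in
\eqref{eq:lagr} with $F$ replaced by $F_i$, and let
$\mathcal T_i:=(\nabla_x\cL_i,-\nabla_y\cL_i)$. By (A1) and $\vartheta\le L$,
\begin{equation}\label{eq:ms}
\frac1n\sum_{i=1}^n\|\mathcal T_i(z)-\mathcal T_i(z')\|^2\le9L^2\|z-z'\|^2
\qquad\forall z,z'\in Z .
\end{equation}
The iterates below, including $x_0$ and $y_0$, are local to this appendix.

\begin{alg}[Accelerated dampened multiplier algorithm]\label{alg:adm}
Given a starting point $z=(x_0,y_0)\in Z$, set $v_0\gets y_0$. For $j=1,\dots,K$, perform
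the following steps.
\begin{itemize}
\item[] \texttt{STEP 1} (center). Set $\beta_j\gets2/(j+1)$,
$w\gets(x_{j-1},\,(1-\beta_j)y_{j-1}+\beta_jv_{j-1})$, $g\gets\mathcal T(\Pi w)$, and $p_0\gets0$.
\item[] \texttt{STEP 2} (dampened updates). For $t=1,\dots,N$, draw $i_t$ uniformly, let
$\theta_t\gets1/(N+t)$, and set
\begin{align*}
u_t&\gets\Pi\big(w-[(1-\theta_t)p_{t-1}+\theta_tg]/\gamma\big),\\
\delta_t&\gets\mathcal T_{i_t}(u_t)-\mathcal T_{i_t}(\Pi w),\\
p_t&\gets(1-\theta_t)p_{t-1}+\theta_t(g+\delta_t).
\end{align*}
\item[] \texttt{STEP 3} (momentum). Set $(x_j,y_j)\gets\frac1N\sum_tu_t$,
$\hat z\gets\Pi(w-p_N/\gamma)$, and $v_j\gets v_{j-1}+(\hat z_y-w_y)/\beta_j$.
\end{itemize}
Return $z^+:=(x_K,y_K)$.
\end{alg}

We first show that the dampened updates behave, on average, like one prox step.

\begin{lem}\label{lem:epoch}
Condition on the history before iteration $j$. For every fixed $y\in Y$ and every
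random $x\in X$,
\[
\E\Big[\cL(x_j,y)-\cL(x,y_j)+\frac L2\|x_j-x\|^2\Big]\le
\gamma\,\E\Big[\|y-w_y\|^2-\|y-\hat z_y\|^2+\frac32\|x-w_x\|^2\Big].
\]
\end{lem}

\begin{proof}
Define the potential
\[
\Psi_t:=(N+t)\min_{u\in Z}\Big\{\inner{p_t}u+\frac\gamma2\|u-w\|^2\Big\},
\]
and note that $\Psi_0\ge0$ and $(N+t)p_t=(N+t-1)p_{t-1}+g+\delta_t$. The point $u_t$
minimizes over $Z$ the $\gamma(N+t)$-strongly convex function
\[
\psi_t(u):=(N+t-1)\Big[\inner{p_{t-1}}u+\frac\gamma2\|u-w\|^2\Big]
+\inner gu+\frac\gamma2\|u-w\|^2 .
\]
Since $\Psi_t=\min_Z\{\psi_t+\inner{\delta_t}\cdot\}$, we obtain
\[
\Psi_t\ge\psi_t(u_t)+\inner{\delta_t}{u_t}-\frac{\|\delta_t\|^2}{2\gamma N}
\ge\Psi_{t-1}+\inner{g+\delta_t}{u_t}+\frac\gamma2\|u_t-w\|^2-\frac{\|\delta_t\|^2}{2\gamma N}.
\]
For $u=(x,y)$, strong convexity also gives
$\Psi_N\le\sum_t\inner{g+\delta_t}u+\gamma N(\|u-w\|^2-\|u-\hat z\|^2)$. Hence
\begin{equation}\label{eq:reg}
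\frac1N\sum_t\inner{g+\delta_t}{u_t-u}\le\gamma\big(\|u-w\|^2-\|u-\hat z\|^2\big)
+\frac1N\sum_t\Big[\frac{\|\delta_t\|^2}{2\gamma N}-\frac\gamma2\|u_t-w\|^2\Big].
\end{equation}

The vectors $\zeta_t:=g+\delta_t-\mathcal T(u_t)$ are martingale differences. By
\eqref{eq:ms} and $\|u_t-\Pi w\|\le\|u_t-w\|$,
\[
\E\|\zeta_t\|^2\le\E\|\delta_t\|^2\le9L^2\,\E\|u_t-w\|^2 .
\]
Let $\bar\zeta:=\frac1N\sum_t\zeta_t$ and $\Sigma:=\frac1N\sum_t\E\|u_t-w\|^2$, so that
$\E\|\bar\zeta\|^2\le9L^2\Sigma/N$. Since $\inner{\zeta_t}{u_t-(w_x,y)}$ has mean zero,
\[
\frac1N\sum_t\E\inner{\zeta_t}{u_t-u}=\E\inner{\bar\zeta_x}{w_x-x}
\ge-\frac{9L^2\Sigma}{2\gamma N}-\frac\gamma2\,\E\|x-w_x\|^2 .
\]
Insert this into the expectation of \eqref{eq:reg}. The total coefficient of $\Sigma$ on
the right is $9L^2/(\gamma N)-\gamma/2\le0$. Thus
$\frac1N\sum_t\E\inner{\mathcal T(u_t)}{u_t-u}$ is at most the right side of the lemma.
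Finally, convexity and concavity give
\[
\inner{\mathcal T(u_t)}{u_t-u}\ge\cL((u_t)_x,y)-\cL(x,(u_t)_y)+\frac L2\|(u_t)_x-x\|^2,
\]
and Jensen's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:adm}]
Each $\delta_t$ costs two calls and does not involve $e$. For $j=1$ we have $w=z$, so $g$
is known. For $j\ge2$ we have $e=0$, and $g$ costs $n$ calls. This proves the count.

For $j\ge1$, let $\xi_j$ minimize $\cL(\cdot,y_j)$ on $X$, and let
$D_j:=\cL(z^*)-\cL(\xi_j,y_j)\ge0$. Set $\xi_0:=x^*$, $D_0:=0$, and
$s_j:=\|x_j-\xi_j\|^2$. Apply Lemma~\ref{lem:epoch} with $x=\xi_j$ and
$y=(1-\beta_j)y_{j-1}+\beta_jy^*$, so that
\[
y-w_y=\beta_j(y^*-v_{j-1}),\qquad y-\hat z_y=\beta_j(y^*-v_j).
\]
We have $\beta_1=1$, and $1-\beta_j\ge1/3$ for $j\ge2$. Concavity in $y$ and strong
convexity in $x$ therefore give
\[
\cL(x_j,y)-\cL(\xi_j,y_j)\ge D_j-(1-\beta_j)D_{j-1}+\frac L6\|x_j-\xi_{j-1}\|^2 .
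\]
Moreover, $\|\xi_j-w_x\|^2\le3(s_j+\|x_j-\xi_{j-1}\|^2+s_{j-1})$ and $9\gamma/2\le L/12$. Hence
\[
\E\Big[D_j+\frac L4s_j+\gamma\beta_j^2\|v_j-y^*\|^2\Big]\le
\E\Big[(1-\beta_j)D_{j-1}+\frac{9\gamma}2s_{j-1}+\gamma\beta_j^2\|v_{j-1}-y^*\|^2\Big].
\]
For $j\ge2$, we have $(1-\beta_j)\beta_j^{-2}\le\beta_{j-1}^{-2}$ and
$\frac{9\gamma}2\beta_j^{-2}\le\frac L4\beta_{j-1}^{-2}$. Dividing by $\beta_j^2$ and
telescoping gives
\[
\frac{(K+1)^2}4\,\E\Big[D_K+\frac L4s_K\Big]\le\frac{9\gamma}2\|z-z^*\|^2
\le\frac{9\gamma}{2\bar\mu}\|z-z^*\|_W^2 .
\]
Finally,
\[
D_K=[\cL(z^*)-\cL(x^*,y_K)]+[\cL(x^*,y_K)-\cL(\xi_K,y_K)]\ge\tfrac12\|(\xi_K,y_K)-z^*\|_W^2,
\]
so $\|z^+-z^*\|_W^2\le4D_K+2Ls_K\le8(D_K+Ls_K/4)$. The contraction factor is thus at most
$144\gamma/(\bar\mu(K+1)^2)\le1/400$.
\end{proof}

\end{document}
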